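\documentclass[12pt]{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{rem}[lem]{Remark}

\newcommand{\matN}{{\mathbb{N}}}
\newcommand{\matZ}{{\mathbb{Z}}}
\newcommand{\matC}{{\mathbb{C}}}
\newcommand{\matF}{{\mathbb{F}}}
\newcommand{\Sigmatil}{\widetilde\Sigma}

\begin{document}

\title{Surface branched covers\\ and affine permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Pascali and Petronio found three families of candidate branched
covers of the sphere that are realizable exactly when the degree has the form
$x^2+y^2$ (for one family) or $x^2+xy+y^2$ (for the other two). We prove their
three theorems by a single short argument with permutations. The monodromy
relations identify the fibre of such a cover with a quotient of the ring of
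Gaussian or Eisenstein integers, on which the monodromy acts by two explicit
affine maps. Conversely, these two maps give all the required covers. No
orbifolds, elliptic curves or groups of plane motions are needed.
\end{abstract}

\section*{Introduction}
This note gives an elementary proof of the main results of Pascali and
Petronio~\cite[Theorems 0.4--0.6]{PP} on the Hurwitz existence problem.
We first fix the terminology and state these results. We then describe the
earlier proofs and say what ours owes to them.

\paragraph{Branched covers and candidates}
Let $S$ be the $2$-sphere and $\Sigmatil$ a closed, connected, orientable
surface. A \emph{branched cover} $\Sigmatil\to S$ is a map given in suitable
local coordinates by $z\mapsto z^e$, where $e\geqslant1$ is the \emph{local
degree}. If the total degree is $d$, the local degrees over each branching
point form a partition of $d$. For three branching points, with partitions of
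lengths $\ell_1,\ell_2,\ell_3$, the Riemann--Hurwitz formula is
\begin{equation}\label{RH:eq}
\chi(\Sigmatil)=\ell_1+\ell_2+\ell_3-d.
\end{equation}
Accordingly, three partitions of $d$ of total length $d+2$ are said to form a
\emph{candidate cover} $S\dashrightarrow S$. The candidate is \emph{realizable}
if some branched cover $S\to S$ has exactly these partitions, and
\emph{exceptional} otherwise.

\paragraph{Main result}
We write $\matN=\{0,1,2,\ldots\}$, and we collect the three theorems
of~\cite{PP} in one statement.

\begin{thm}[Pascali--Petronio]\label{main:thm}
Let $k\geqslant1$ be an integer. In each row of the table
$$\begin{array}{c|c|c}
d & \text{partitions of }d & Q(x,y)\\ \hline
4k+1 & (2,\ldots,2,1),\ (4,\ldots,4,1),\ (4,\ldots,4,1) & x^2+y^2\\
6k+1 & (2,\ldots,2,1),\ (3,\ldots,3,1),\ (6,\ldots,6,1) & x^2+xy+y^2\\
3k+1 & (3,\ldots,3,1),\ (3,\ldots,3,1),\ (3,\ldots,3,1) & x^2+xy+y^2
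\end{array}$$
the partitions form a candidate cover $S\dashrightarrow S$. This candidate is
realizable if and only if $d=Q(x,y)$ for some $x,y\in\matN$.
\end{thm}

In each family, therefore, all prime degrees are realizable although the
realizable degrees have density zero. This was presented in~\cite{PP} as
evidence for the conjecture of Edmonds, Kulkarni and Stong~\cite{EKS} that no
exceptions occur in prime degree. A proof of the conjecture appears in the recent
preprint~\cite{SWZ}. It does not concern composite degrees, and we do not use it.

\paragraph{Known proofs}
The argument of~\cite{PP} views the cover as a map of a Euclidean
$2$-orbifold to itself and, using rigidity, lifts it to a similarity of the
plane. It then determines, one family at a time, which similarities send the
lifts of the cone points to the right places.

Corvaja, Petronio and Zannier~\cite{CPZ} gave two more proofs for the first
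family, and remarked that similar methods apply to the other two.
One proof uses the Riemann existence theorem and the endomorphisms of the
elliptic curve $\matC/\matZ[i]$. The other, which follows Serre~\cite{Serre} and is
partly sketched, is the simplest earlier proof we know. It identifies the
universal ramified cover of signature $(4,4,2)$ with the plane, and the abstract
triangle group with a group of plane motions. A cover then corresponds to a
subgroup of index $d$, whose lattice is shown to be an ideal of $\matZ[i]$.

\paragraph{The present proof}
Three ideas below occur in~\cite{CPZ} for the first family: the triangle relations
force two suitable words to commute; a rotation-invariant lattice is a
principal ideal; and affine maps give realizations (there, over a prime field).
The first idea belongs to the classical theory of Euclidean triangle
groups, see~\cite[\S II.4]{Magnus} and~\cite{RV}. Affine monodromy groups of
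these types also appear in~\cite{GMS}.

Our simplification is to let the ring act directly on the fibre of the
cover, with the unramified point as origin. The degree is then just the size of
an orbit. There is no universal cover to construct, no presentation of a group
of motions to establish, and no subgroup to compare with its lattice. The same
two affine maps serve for both implications and for all three families, and the
congruence on $d$ yields all the cycle types at once. The only result we quote in
the proof is the standard description of covers by their monodromy.

\section{An algebraic approach to the problem}\label{approach:sec}
In this section we translate the two conditions of Theorem~\ref{main:thm}, the
first into permutations and the second into ideals. Both translations are
classical.

\paragraph{Monodromy}
Permutations are composed from right to left. The following criterion is due to
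Hurwitz~\cite{Hurwitz}; see also~\cite[Lemma 2.1]{EKS}.

\begin{prop}\label{Hurwitz:prop}
Three partitions of $d$, none equal to $(1,\ldots,1)$, come from a branched cover
$\Sigmatil\to S$ with three branching points if and only if there are
permutations $\beta,\gamma$ of a $d$-element set that generate a transitive group
and are such that $\beta\gamma$, $\beta$, $\gamma$ have these partitions as their
cycle types.
\end{prop}

If the partitions form a candidate cover $S\dashrightarrow S$, then
$\Sigmatil$ is automatically a sphere, by~(\ref{RH:eq}).

\paragraph{Notation}
To each family we attach five integers, as follows:
$$\begin{array}{c|c|c}
(p,q,n) & m & t\\ \hline
(2,4,4) & 1 & 0\\
(2,3,6) & 2 & 1\\
(3,3,3) & 1 & -1
\end{array}$$
Thus $d=nk+1$, and the three partitions are $\Pi_p,\Pi_q,\Pi_n$, where
$\Pi_e=(e,\ldots,e,1)$. Set $\zeta={\rm e}^{2\pi i/n}$. In all three cases
$$\zeta^2=t\zeta-1,\qquad\text{and}\qquad
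\zeta^{m+1},\ \zeta^m,\ \zeta\ \text{ have orders }\ p,\ q,\ n.$$
We denote by $R$ the ring $\matZ[\zeta]=\matZ\oplus\matZ\zeta$. It is a
square lattice in $\matC$ for $n=4$ and an equilateral one for $n=3,6$, and it
is closed under complex conjugation.

\begin{lem}\label{ideal:lem}
A positive integer $d$ equals $Q(x,y)$ for some $x,y\in\matN$ if and only if $R$
has an ideal of index $d$. Such an ideal contains $d$.
\end{lem}

\begin{proof}
Let $I$ be a non-zero ideal and $\lambda$ a shortest non-zero element of $I$.
For $z\in I$ choose $\mu\in R$ with $|z/\lambda-\mu|<1$, which is possible in
both lattices. Then $z-\mu\lambda\in I$ is shorter than $\lambda$, so it vanishes.
Hence $I=\lambda R$. Multiplication by $\lambda$ has real determinant
$|\lambda|^2$, so $\lambda R$ has index
$|\lambda|^2=\lambda\overline\lambda\in\lambda R$.

Now let $\omega=i$ if $n=4$ and $\omega={\rm e}^{i\pi/3}$ otherwise, so that
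$R=\matZ\oplus\matZ\omega$. After multiplication by a power of $\omega$, any
$\lambda\in R$ takes the form $x+y\omega$ with $x,y\in\matN$, and
$|x+y\omega|^2=Q(x,y)$.
\end{proof}

\section{The three Euclidean families}\label{proof:sec}
This section contains the proof of Theorem~\ref{main:thm}, in three steps:
\begin{itemize}
\item We extract two commuting permutations from the monodromy;
\item We use them to identify the fibre with a quotient of $R$;
\item We check that each quotient of $R$ of order $nk+1$ gives a realization.
\end{itemize}

\paragraph{Two commuting elements}
The first step is a computation valid in any group.

\begin{lem}\label{commute:lem}
Suppose that $(\beta\gamma)^p=\beta^q=\gamma^n=1$. Set $u=\beta\gamma^{-m}$ and
$u_j=\gamma^ju\gamma^{-j}$, with $j$ read modulo $n$. Then
$$u_0u_1=u_1u_0\qquad\text{and}\qquad u_2=u_0^{-1}u_1^t.$$
\end{lem}

\begin{proof}
We have $\beta=u\gamma^m$ and $\beta\gamma=u\gamma^{m+1}$. Expand the relations
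$\beta^q=1$ and $(\beta\gamma)^p=1$ using
$(u\gamma^s)^e=u_0u_su_{2s}\cdots u_{(e-1)s}\,\gamma^{es}$. Conjugation by
$\gamma$ allows us to shift all the indices in any relation.
\begin{itemize}
\item For $n=4$ we get $u_0u_1u_2u_3=1$ and $u_0u_2=1$. So $u_2=u_0^{-1}$ and
$u_3=u_1^{-1}$, and the first relation becomes $u_0u_1=u_1u_0$.
\item For $n=6$ we get $u_0u_2u_4=1$ and $u_0u_3=1$. So $u_{j+3}=u_j^{-1}$, and
the first relation becomes $u_1=u_0u_2$. Shifting this by $3$ and inverting gives
$u_1=u_2u_0$. Hence $u_0^{-1}u_1=u_2=u_1u_0^{-1}$.
\item For $n=3$ we get $u_0u_1u_2=1$ and $u_0u_2u_1=1$. Hence
$u_1^{-1}u_0^{-1}=u_2=u_0^{-1}u_1^{-1}$.\qedhere
\end{itemize}
\end{proof}

\paragraph{Exceptions and realizations}
Both implications rest on the affine maps
\begin{equation}\label{affine:eq}
\beta(z)=\zeta^mz+1,\qquad \gamma(z)=\zeta z,
\end{equation}
which are permutations of $R/I$ for every ideal $I$ of $R$.

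\begin{prop}\label{necessary:prop}
Let $\beta,\gamma$ generate a transitive group of permutations of a finite set
$\Omega$. Suppose that $(\beta\gamma)^p=\beta^q=\gamma^n=1$ and that $\gamma$ fixes a
point $o$. Then $\Omega$ can be identified with $R/I$, for some ideal $I$, in such a way that
$\beta$ and $\gamma$ are given by~(\ref{affine:eq}).
\end{prop}

\begin{proof}
For $z=x+y\zeta\in R$ set $T_z=u_0^xu_1^y$. By Lemma~\ref{commute:lem} this
defines an action of the additive group of $R$ on $\Omega$, and
$$\gamma T_z\gamma^{-1}=u_1^xu_2^y=u_0^{-y}u_1^{x+ty}=T_{\zeta z}.$$
Since $\gamma(o)=o$ and $\beta=T_1\gamma^m$, it follows that
\begin{equation}\label{orbit:eq}
\gamma\big(T_z(o)\big)=T_{\zeta z}(o),\qquad
\beta\big(T_z(o)\big)=T_{\zeta^mz+1}(o).
\end{equation}
So the $R$-orbit of $o$ is invariant under $\beta$ and $\gamma$, and by
transitivity it is all of $\Omega$. The stabilizer $I=\{z\in R:\ T_z(o)=o\}$ is an
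additive subgroup, and $\zeta I\subset I$ by~(\ref{orbit:eq}), so $I$ is an ideal.
The bijection $R/I\to\Omega$ induced by $z\mapsto T_z(o)$ is the required
identification, again by~(\ref{orbit:eq}).
\end{proof}

\begin{prop}\label{sufficient:prop}
Let $I$ be an ideal of $R$ of index $d=nk+1$. Then the
permutations~(\ref{affine:eq}) of $R/I$ generate a transitive group, and
$\beta\gamma$, $\beta$, $\gamma$ have cycle types $\Pi_p$, $\Pi_q$, $\Pi_n$.
\end{prop}

\begin{proof}
The group contains $\beta\gamma^{-m}$, which is $z\mapsto z+1$, and its conjugate
by $\gamma$, which is $z\mapsto z+\zeta$. So it is transitive.

As $nk+1\in I$, the integer $n$ is invertible in $R/I$. Evaluating
$(X^n-1)/(X-1)$ at $X=1$ gives
$$n=(1-\zeta)(1-\zeta^2)\cdots(1-\zeta^{n-1}),$$
so $1-\eta$ is invertible in $R/I$ for every $n$-th root of unity $\eta\neq1$.
Let such an $\eta$ have order $e$. A map $z\mapsto\eta z+w$ then has a fixed point,
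and moving the origin there turns the map into $z\mapsto\eta z$. Its $e$-th power is
the identity, while for $0<j<e$ its $j$-th power fixes only $0$, because
$1-\eta^j$ is invertible. Its cycle type is therefore $\Pi_e$. This applies to
$\beta\gamma$, $\beta$, $\gamma$, for which $\eta$ is $\zeta^{m+1}$, $\zeta^m$,
$\zeta$, of order $p$, $q$, $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:thm}]
The total length of $\Pi_p,\Pi_q,\Pi_n$ is
$$(d-1)\left(\frac1p+\frac1q+\frac1n\right)+3=d+2,$$
so they form a candidate cover. Permutations $\beta\gamma,\beta,\gamma$ of these
cycle types have orders $p,q,n$, and $\gamma$ has a fixed point. Hence
Propositions~\ref{Hurwitz:prop}, \ref{necessary:prop} and~\ref{sufficient:prop}
show that the candidate is realizable if and only if $R$ has an ideal of index
$d$. By Lemma~\ref{ideal:lem}, this happens if and only if $d=Q(x,y)$ for some
$x,y\in\matN$.
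\end{proof}

\begin{rem}
\emph{The proof also lists all the realizations. The point $o$ is the only fixed
point of $\gamma$, so $I$ is determined by the pair $(\beta,\gamma)$, and the
pair~(\ref{affine:eq}) on $R/I$ gives back $I$. Thus the pairs realizing a
candidate of Theorem~\ref{main:thm}, up to simultaneous conjugation, correspond
bijectively to the ideals of index $d$ in $R$.}
\end{rem}

\paragraph{Primes and density}
For completeness we recall the classical arguments behind the consequence
mentioned after Theorem~\ref{main:thm}. Let $r$ be a prime not dividing $n$. The
roots in $\matF_r$ of the cyclotomic polynomial $X^2-tX+1$ are the elements of
order $n$, so a root exists exactly when $r\equiv1\pmod n$. In that case
$\matF_r$ is a quotient of $R$, and the degree $r$ is realizable.

Otherwise $R/rR$ is a field. If $r$ divides a realizable degree
$d=\lambda\overline\lambda$, it then divides $\lambda$ and $\overline\lambda$, so
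$r^2$ divides $d$. The upper density of the realizable degrees is therefore at
most $\prod(1-r^{-1}+r^{-2})$, where $r$ runs over any finite set of primes
congruent to $-1$ modulo $n$. By Dirichlet's theorem the sum of the reciprocals of all
such primes diverges, so the density is zero.

\end{document}
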